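\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremm}{Theorem MCLT}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title{Central Limit Theorem for Random Walks in Divergence-Free Random Drift Field:\\ Averaging over a Box Suffices}
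\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kozma and T\'oth (2014) \cite{KT14} that a random walk on $\Z^d$ in a stationary divergence-free drift field of class $\cH_{-1}$ obeys the central limit theorem, in probability with respect to the environment and with convergence of the covariance. The corrector is shown to be negligible along the walk by summing its cocycle identity over a box. This replaces the heat kernel bound of the original proof. It also replaces the Kipnis-Varadhan theory, the relaxed sector condition and the analysis of an unbounded operator, on which both that proof and its simplification by T\'oth (2025) \cite{T25} depend. The only limit theorems we quote are the ergodic theorem and the martingale central limit theorem.
\end{abstract}

\section{Introduction: setup and main result}

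\subsection{General setup}

A random walk driven by a stationary flow without sources or sinks is the lattice model of a tracer in an incompressible fluid. The environment seen from the walker has an explicit invariant measure, but it is not reversible, and the central limit theorem (CLT) resisted proof for a long time. The problem goes back to Kozlov (1985) \cite{K85}. It was settled under the natural $\cH_{-1}$-condition by Kozma, T\'oth (2014, 2017) \cite{KT14,KT17}.

We prove their theorem by the classical corrector method. It is easy to find a random field $\chi(\omega,x)$ such that $X(t)+\chi(\omega,X(t))$ is a martingale and $\chi(\cdot,x)$ is $o(|x|)$ in mean. The difficulty is that $X(t)$ depends on the environment $\omega$, so the walker might prefer the rare sites where $\chi$ is large. To exclude this we use the identity
\[
\chi(\omega,X(t))=\chi(\omega,X(t)+y)-\chi(\tau_{X(t)}\omega,y),
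\]
and sum it over all $y$ in a box large enough to contain $X(t)$. The sum of the first terms is bounded by a sum over the doubled box, in which $X(t)$ no longer appears. Each of the second terms has the law of $\chi(\omega,y)$, since the environment seen from the walker is stationary. So only values of $\chi$ at deterministic sites have to be estimated. This is Proposition \ref{prop:box} below. The remaining steps are standard, and we prove them too.

The rest of this section states the result. In section \ref{s:hilbert} we construct the corrector. Section \ref{s:history} compares the proof with earlier ones and records the origin of its ingredients. Section \ref{s:mart} deals with martingales and time reversal. Section \ref{s:proof} contains the averaging argument, the proof of the theorem, and its extension to doubly stochastic environments.

\subsection{The random walk and the \texorpdfstring{$\cH_{-1}$}{H-1}-condition}

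Let $(\tau_x)_{x\in\Z^d}$ be an ergodic measure preserving action of $\Z^d$ on a probability space $(\Omega,\pi)$, and put $\cE:=\{\pm e_1,\dots,\pm e_d\}$. The drift field is given by measurable functions $v_k:\Omega\to[-1,1]$, $k\in\cE$, with
\begin{equation}\label{flow}
v_{-k}\circ\tau_k=-v_k,
\qquad\qquad
\sum_{k\in\cE}v_k=0.
\end{equation}
In the environment $\omega$, the walk $X(t)$ starts from $0$ and jumps from $x$ to $x+k$ at rate $1+v_k(\tau_x\omega)$. We write $\bP_\omega,\bE_\omega$ for its quenched law and expectation, and $\bP,\bE$ for the annealed ones, under which $\omega$ has law $\pi$. The environment process and the local drift are
\[
\eta(t):=\tau_{X(t)}\omega,
\qquad\qquad
\varphi:=\sum_{k\in\cE}k\,v_k .
\]
Let $\wh C$ be the matrix-valued spectral measure of $\varphi$, normalized by
\[
\int_\Omega(\varphi_i\circ\tau_x)\,\varphi_j\,\dd\pi
=\frac1{(2\pi)^d}\int_{[-\pi,\pi)^d}e^{-\sqrt{-1}\,p\cdot x}\,\wh C_{ij}(\dd p),
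\]
and let $\wh D(p):=\sum_{i=1}^d(1-\cos p_i)$.

\paragraph{$\cH_{-1}$-condition:} the matrix
\begin{equation}\label{H-1}
\wt C:=\frac2{(2\pi)^d}\int_{[-\pi,\pi)^d}\frac{\wh C(\dd p)}{\wh D(p)}
\qquad\text{has finite trace.}
\end{equation}
In particular $\wh C$ has no atom at the origin, so the drift has mean zero.

\subsection{Central limit theorem for the random walk}

\begin{theorem}[Kozma, T\'oth]\label{thm:main}
Assume \eqref{flow} and \eqref{H-1}. Then the limit $(\sigma^2)_{ij}:=\lim_{T\to\infty}T^{-1}\bE(X_i(T)X_j(T))$ exists and
\begin{equation}\label{bounds}
2I\le\sigma^2\le 2I+\tfrac12\wt C.
\end{equation}
Let $W$ be a centred Brownian motion with covariance matrix $\sigma^2$. For all $t_1,\dots,t_m\ge0$ and every bounded continuous $F:\R^{md}\to\R$,
\begin{equation}\label{clt}
\lim_{T\to\infty}\int_\Omega
\abs{\bE_\omega F\Big(\frac{X(Tt_1)}{\sqrt T},\dots,\frac{X(Tt_m)}{\sqrt T}\Big)
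-\bE F\big(W(t_1),\dots,W(t_m)\big)}\dd\pi(\omega)=0.
\end{equation}
\end{theorem}

\subsubsection*{Remarks:}

\begin{enumerate}[(1)]
\item
In \cite{KT14} the bounds are printed as $2dI\le\sigma^2\le 2dI+8\wt C$. The upper bound in \eqref{bounds} is sharper. The factor $d$ in the printed lower bound is a slip, since $v=0$ gives $\sigma^2=2I$. The lower bound in \eqref{bounds} is the one stated in the journal version \cite{KT17}.

\item
The journal version also allows a random, elliptic symmetric part in the jump rates. The same proof covers that case; see Theorem \ref{thm:general}.
\end{enumerate}

\section{In the Hilbert space of cocycles}\label{s:hilbert}

\subsection{Spaces and operators}

We write $\sprod\cdot\cdot$ and $\norm\cdot$ for the scalar product and norm of the real space $\cL^2=\cL^2(\Omega,\pi)$. A \emph{cocycle} is a field $\Psi:\Omega\times\Z^d\to\R$ such that $\Psi_x:=\Psi(\cdot,x)\in\cL^2$ for every $x$ and, almost surely,
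\begin{equation}\label{cocycle}
\Psi(\omega,x+y)=\Psi(\omega,x)+\Psi(\tau_x\omega,y),\qquad x,y\in\Z^d.
\end{equation}
In particular $\Psi_0=0$ and $\Psi_{-x}\circ\tau_x=-\Psi_x$. Put
\[
\norm\Psi_\cK^2:=\frac12\sum_{k\in\cE}\norm{\Psi_k}^2=\sum_{i=1}^d\norm{\Psi_{e_i}}^2 .
\]
Summing \eqref{cocycle} along a shortest lattice path gives
\begin{equation}\label{path}
\norm{\Psi_x}\le|x|_1\norm\Psi_\cK .
\end{equation}
Hence the cocycles form a Hilbert space $\cK$. Each $f\in\cL^2$ has a gradient $\nabla f\in\cK$, given by $(\nabla f)_x:=f\circ\tau_x-f$. Let $\cK_0$ be the closure in $\cK$ of the gradients. If $\Psi\in\cK_0$, then every $\Psi_x$ has mean zero. Vector-valued functions and cocycles are treated componentwise. An example is $\iota(\omega,x):=x$.

For $\theta\in\{-1,0,1\}$ define bounded operators $\Lambda_\theta:\cK\to\cL^2$ and $L_\theta:\cL^2\to\cL^2$ by
\[
\Lambda_\theta\Psi:=\sum_{k\in\cE}(1+\theta v_k)\Psi_k,
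\qquad\qquad
L_\theta f:=\Lambda_\theta\nabla f.
\]
Thus $\Lambda_1\iota=\varphi$, the generator of $\eta$ is $L_1$, and $L_0$ is the Laplacian.

By \eqref{flow} and shift invariance, the integrals of $v_k\,f\,(f\circ\tau_k)$ for $k$ and for $-k$ cancel, and $\sum_kv_kf^2=0$. Therefore
\begin{equation}\label{energy}
-\sprod f{L_\theta f}=-\sprod f{L_0f}=\norm{\nabla f}_\cK^2 .
\end{equation}

We use the $\cH_{-1}$-condition only through the inequality
\begin{equation}\label{dual}
|\sprod{a\cdot\varphi}u|\le c_a\norm{\nabla u}_\cK,
\qquad c_a:=\tfrac12(a\cdot\wt Ca)^{1/2},
\qquad a\in\R^d,\ u\in\cL^2 .
\end{equation}
To see it, note that $-L_0$ has Fourier symbol $2\wh D$, so $\sprod{a\cdot\varphi}{(\varepsilon-L_0)^{-1}a\cdot\varphi}\le c_a^2$ for every $\varepsilon>0$. By Cauchy-Schwarz, $\sprod{a\cdot\varphi}u^2\le c_a^2(\varepsilon\norm u^2+\norm{\nabla u}_\cK^2)$. Now let $\varepsilon\to0$.

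\subsection{The corrector}

\begin{lemma}\label{lem:corrector}
For $\theta\in\{0,1\}$ there is an $\R^d$-valued cocycle $\chi^\theta$, with components in $\cK_0$, such that
\[
\Lambda_\theta\chi^\theta=-\varphi,
\qquad\qquad
\norm{a\cdot\chi^\theta}_\cK\le c_a\quad\text{for all }a\in\R^d .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ the bounded operator $\lambda-L_\theta$ is coercive by \eqref{energy}, hence invertible. Let $u_\lambda:=(\lambda-L_\theta)^{-1}\varphi$. By \eqref{energy} and \eqref{dual}, the function $u=a\cdot u_\lambda$ satisfies
\begin{equation}\label{apriori}
\lambda\norm u^2+\norm{\nabla u}_\cK^2=\sprod{a\cdot\varphi}u\le c_a\norm{\nabla u}_\cK .
\end{equation}
So $\norm{\nabla u}_\cK\le c_a$ and $\norm{\lambda u}\le c_a\sqrt\lambda$. Along some sequence $\lambda\to0$, all components of $\nabla u_\lambda$ converge weakly in $\cK_0$. Call the limit $\chi^\theta$. The norm bound survives the weak limit, and the equation is the weak limit of $\Lambda_\theta\nabla u_\lambda=\lambda u_\lambda-\varphi$.
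\end{proof}

The \emph{corrector} is $\chi:=\chi^1$. Any weak limit point will do: we need neither uniqueness nor strong convergence. The auxiliary cocycle $\psi:=\chi^0$ serves only in Lemma \ref{lem:ui}.

\section{Historical remarks around Theorem \ref{thm:main}}\label{s:history}

\begin{enumerate}[(1)]
\item
The $\cH_{-1}$-condition says that the drift is the curl of a stationary, square integrable stream tensor. For diffusions, the CLT under this assumption is due to Oelschl\"ager (1988) \cite{O88}. On the lattice, Komorowski et al.\ (2012) \cite{KLO12} proved it for stream tensors in $\cL^{\max\{2+\delta,d\}}$.

\item
Kozma, T\'oth (2014) \cite{KT14} use the non-reversible form of the theorem of Kipnis, Varadhan (1986) \cite{KV86}, due to T\'oth (1986) \cite{T86}. They verify its hypotheses through the relaxed sector condition of Horv\'ath et al.\ (2012) \cite{HTV12}. This requires the essential skew-self-adjointness of $S^{-1/2}AS^{-1/2}$, where $-S$ and $A$ are the symmetric and antisymmetric parts of the generator. To prove it, they show that a harmonic cocycle is $o(\sqrt t)$ along the walk, using a heat kernel bound derived from Morris, Peres (2005) \cite{MP05}. That step is the closest precursor of our argument, and we keep their splitting according to whether $|X(t)|\le K\sqrt t$. We replace the heat kernel bound by Proposition \ref{prop:box}, and we apply the estimate to the corrector itself. The operator theory is then not needed.

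\item
The simplest earlier proof known to us is that of T\'oth (2025) \cite{T25}, which also avoids the heat kernel. It retains the Kipnis-Varadhan theorem and the relaxed sector condition, both quoted. It treats the adjoint of $S^{-1/2}AS^{-1/2}$ by means of Riesz operators and truncations of the stream tensor. None of these tools occurs here. T\'oth (2026) \cite{T26} extends that approach to degenerate symmetric parts, which we do not consider.

\item
Correctors, and their construction from the resolvent as in Lemma \ref{lem:corrector}, are classical; see Papanicolaou, Varadhan (1981) \cite{PV81} and \cite{K85,O88,KLO12}. T\'oth (2018) \cite{T18} uses harmonic coordinates in the present model to prove the almost sure CLT for stream tensors in $\cL^{2+\varepsilon}$. Sublinearity in mean, \eqref{sublinear} below, is the mean ergodic theorem for cocycles; see Boivin, Derriennic (1991) \cite{BD91}.

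\item
Lemma \ref{lem:ui} rests on the forward-backward martingale decomposition of Lyons, Zheng (1988) \cite{LZ88}. Its non-reversible form is the usual way to bound variances by $\cH_{-1}$-norms; see Wu (1999) \cite{W99} and \cite[chapter 2]{KLO12}.

\item
Averaging over a box to exploit an invariant measure is a familiar device in ergodic theory and in mass transport arguments. What we believe to be new is its use, in Proposition \ref{prop:box}, to control the corrector at the position of the walker.
\end{enumerate}

\section{Forward and backward martingales}\label{s:mart}

\subsection{Time reversal}

The field $-v$ also satisfies \eqref{flow}, and it drives the reversed walk. Fix $t>0$ and put
\[
\omega^*:=\eta(t),\qquad X^*(s):=X((t-s)-)-X(t),\quad 0\le s\le t,
\]
with the convention $X(0-)=0$.

\begin{lemma}\label{lem:reversal}
Under $\bP$, the pair $(\omega^*,X^*)$ has the annealed law, up to time $t$, of the environment and the walk with drift field $-v$. The process $\eta$ is stationary and ergodic, with marginal $\pi$.
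\end{lemma}

\begin{proof}
Let $\bP^0$ be the annealed law for $v=0$. Under it, $X$ is a simple random walk independent of $\omega$, so the map $(\omega,X)\mapsto(\omega^*,X^*)$ preserves $\bP^0$. Let $x_0,\dots,x_n$ be the successive positions of $X$ up to time $t$, and $k_j:=x_j-x_{j-1}$. The total jump rate is always $2d$, so the density of $\bP$ with respect to $\bP^0$ is
\[
\rho_v(\omega,X)=\prod_{j=1}^n\big(1+v_{k_j}(\tau_{x_{j-1}}\omega)\big)
\overset{\eqref{flow}}=\prod_{j=1}^n\big(1-v_{-k_j}(\tau_{x_j}\omega)\big)
=\rho_{-v}(\omega^*,X^*).
\]
This proves the first claim. In particular $\eta(t)=\omega^*$ has law $\pi$, so the Markov process $\eta$ is stationary. If $L_1f=0$, then $\nabla f=0$ by \eqref{energy}, so $f$ is constant. Hence $\eta$ is ergodic.
\end{proof}

\subsection{The martingale of a cocycle}

We use the martingale CLT in the following standard form; see Jacod, Shiryaev (2003) \cite[Theorem VIII.3.22]{JS03}.

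\begin{theoremm}
Let $M^T$, $T>0$, be square integrable $\R^d$-valued martingales starting from $0$, and let $\nu^T$ be the compensator of the jump measure of $M^T$. Suppose that for all $t,\varepsilon>0$, in probability as $T\to\infty$,
\[
\langle M^T\rangle(t)\to t\Sigma,
\qquad\qquad
\int_0^t\int_{|z|>\varepsilon}|z|^2\,\nu^T(\dd s,\dd z)\to0,
\]
where $\Sigma$ is a deterministic matrix. Then $M^T$ converges in law to a Brownian motion with covariance matrix $\Sigma$.
\end{theoremm}

For an $\R^d$-valued cocycle $\Psi$ put
\[
M_\Psi(t):=\Psi(\omega,X(t))-\int_0^t\Lambda_1\Psi(\eta(s))\,\dd s,
\qquad\quad
\Sigma_\Psi:=\sum_{k\in\cE}\int_\Omega\Psi_k\Psi_k\tr\,\dd\pi .
\]
Call a family of random vectors $Z(t)$, $t>0$, \emph{uniformly diffusive} if $|Z(t)|^2/t$ is uniformly integrable under $\bP$ along every sequence $t\to\infty$. Such families form a vector space, and the property depends only on the law of each $Z(t)$.

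\begin{lemma}\label{lem:mart}
For $\pi$-almost every $\omega$, the process $T^{-1/2}M_\Psi(T\,\cdot)$ converges in law under $\bP_\omega$ to a Brownian motion with covariance matrix $\Sigma_\Psi$. Moreover, $\bE\big(M_\Psi(t)M_\Psi(t)\tr\big)=t\Sigma_\Psi$, and $M_\Psi$ is uniformly diffusive.
\end{lemma}

\begin{proof}
By \eqref{cocycle}, $\Psi(\omega,X(t))$ jumps by $\Psi_k(\eta(t-))$ at rate $1+v_k(\eta(t-))$, and $M_\Psi$ is the compensated sum of these jumps. So it is a local $\bP_\omega$-martingale, with
\[
\langle M_\Psi\rangle(t)=\int_0^tq(\eta(s))\,\dd s,
\qquad
q:=\sum_{k\in\cE}(1+v_k)\Psi_k\Psi_k\tr .
\]
The integrals of $v_k\Psi_k\Psi_k\tr$ for $k$ and for $-k$ cancel, so $\int q\,\dd\pi=\Sigma_\Psi$. By stationarity, $M_\Psi$ is therefore a square integrable martingale for almost every $\omega$, and its annealed covariance is $t\Sigma_\Psi$.

By the ergodic theorem, $T^{-1}\langle M_\Psi\rangle(Tt)\to t\Sigma_\Psi$ almost surely. Put $g_K:=\sum_k(1+v_k)|\Psi_k|^2\one_{\{|\Psi_k|>K\}}$. Once $\varepsilon\sqrt T\ge K$, the second expression in Theorem MCLT is at most $T^{-1}\int_0^{Tt}g_K(\eta(s))\,\dd s$. This tends almost surely to $t\int g_K\,\dd\pi$, which vanishes as $K\to\infty$. By Fubini's theorem, both conditions of Theorem MCLT hold under $\bP_\omega$ for almost every $\omega$.

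In particular $\xi_t:=|M_\Psi(t)|^2/t$ converges in law under $\bP$ to a variable $\xi$, the squared length of a Gaussian vector, and $\bE\xi_t=\operatorname{tr}\Sigma_\Psi=\bE\xi$. Hence $\bE(\xi_t-K)_+=\bE\xi-\bE\min(\xi_t,K)\to\bE(\xi-K)_+$ for every $K$. This gives uniform integrability.
\end{proof}

\begin{lemma}\label{lem:ui}
The displacement $X$ is uniformly diffusive.
\end{lemma}

\begin{proof}
Let $M^*_\psi(t)$ be the variable $M_\psi(t)$ formed from $(\omega^*,X^*)$ and the field $-v$. Since $\psi(\omega^*,X^*(t))=\psi(\tau_{X(t)}\omega,-X(t))=-\psi(\omega,X(t))$, we have
\[
M^*_\psi(t)=-\psi(\omega,X(t))-\int_0^t\Lambda_{-1}\psi(\eta(s))\,\dd s .
\]
Add $M_\psi(t)$ and use $\Lambda_1\psi+\Lambda_{-1}\psi=2\Lambda_0\psi=-2\varphi$. The sum is $2\int_0^t\varphi(\eta(s))\,\dd s$, which equals $2(X(t)-M_\iota(t))$. Thus
\[
X(t)=M_\iota(t)+\tfrac12M_\psi(t)+\tfrac12M^*_\psi(t).
\]
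The first two terms are uniformly diffusive by Lemma \ref{lem:mart}. So is the third, by Lemma \ref{lem:reversal} and Lemma \ref{lem:mart} applied to $-v$.
\end{proof}

\section{Averaging over a box and proof of Theorem \ref{thm:main}}\label{s:proof}

For $R\in\N$ let $Q_R:=\{-R,\dots,R\}^d$. The next proposition uses nothing about the walk except that $\eta(t)$ has law $\pi$.

\begin{proposition}\label{prop:box}
If $\Psi\in\cK_0$, then
\[
\sup_{t\ge0}\ \bE\Big(|\Psi(\omega,X(t))|\,\one_{\{X(t)\in Q_R\}}\Big)=o(R)
\qquad\text{as }R\to\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{cocycle}, for every $y\in\Z^d$,
\[
|\Psi(\omega,X(t))|\le|\Psi(\omega,X(t)+y)|+|\Psi(\eta(t),y)| .
\]
Sum over $y\in Q_R$. If $X(t)\in Q_R$, the sites $X(t)+y$ are distinct points of $Q_{2R}$. Hence
\[
|Q_R|\,|\Psi(\omega,X(t))|\,\one_{\{X(t)\in Q_R\}}
\le\sum_{z\in Q_{2R}}|\Psi_z(\omega)|+\sum_{y\in Q_R}|\Psi_y(\eta(t))| .
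\]
Both $\omega$ and $\eta(t)$ have law $\pi$, and $|Q_{2R}|\le2^d|Q_R|$. Taking expectations,
\[
\bE\Big(|\Psi(\omega,X(t))|\,\one_{\{X(t)\in Q_R\}}\Big)\le(2^d+1)\max_{z\in Q_{2R}}\norm{\Psi_z}.
\]
For any $f\in\cL^2$, \eqref{path} applied to $\Psi-\nabla f$ gives
\begin{equation}\label{sublinear}
\max_{z\in Q_{2R}}\norm{\Psi_z}\le2dR\,\norm{\Psi-\nabla f}_\cK+2\norm f .
\end{equation}
Since $\norm{\Psi-\nabla f}_\cK$ can be made arbitrarily small, the maximum is $o(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M:=M_{\iota+\chi}$ and $\sigma^2:=\Sigma_{\iota+\chi}$. Since $\Lambda_1(\iota+\chi)=0$,
\[
M(t)=X(t)+\chi(\omega,X(t)).
\]
Fix $\delta,K>0$ and let $R:=\lceil K\sqrt t\,\rceil$. By Markov's inequality,
\[
\bP\big(|\chi(\omega,X(t))|>\delta\sqrt t\big)
\le\frac{\bE|X(t)|^2}{K^2t}
+\frac{\bE\big(|\chi(\omega,X(t))|\,\one_{\{X(t)\in Q_R\}}\big)}{\delta\sqrt t}.
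\]
As $t\to\infty$, the last term tends to $0$ by Proposition \ref{prop:box}, and $\bE|X(t)|^2/t$ stays bounded by Lemma \ref{lem:ui}. Letting $K\to\infty$, we find that $(M(t)-X(t))/\sqrt t\to0$ in $\bP$-probability. By Lemmas \ref{lem:mart} and \ref{lem:ui}, $M-X$ is uniformly diffusive. Therefore
\begin{equation}\label{approx}
\lim_{t\to\infty}t^{-1}\,\bE|X(t)-M(t)|^2=0 .
\end{equation}

As $\bE(M(t)M(t)\tr)=t\sigma^2$, \eqref{approx} shows that $t^{-1}\bE(X(t)X(t)\tr)\to\sigma^2$. Each $\chi_k$ has mean zero, so
\[
a\cdot\sigma^2a=\sum_{k\in\cE}\norm{a\cdot k+a\cdot\chi_k}^2=2|a|^2+2\norm{a\cdot\chi}_\cK^2 .
\]
The bound in Lemma \ref{lem:corrector} now gives \eqref{bounds}.

Finally, let $\mathbf X_T:=(X(Tt_j)/\sqrt T)_{j\le m}$, define $\mathbf M_T$ likewise, and let $\mathbf W:=(W(t_j))_{j\le m}$. The integral in \eqref{clt} is at most
\[
\bE\big|F(\mathbf X_T)-F(\mathbf M_T)\big|
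+\int_\Omega\big|\bE_\omega F(\mathbf M_T)-\bE F(\mathbf W)\big|\,\dd\pi(\omega).
\]
The first term tends to $0$, because $\mathbf M_T$ is tight, $\mathbf X_T-\mathbf M_T\to0$ in probability, and $F$ is bounded and uniformly continuous on compact sets. The second tends to $0$ by Lemma \ref{lem:mart} and dominated convergence.
\end{proof}

We close with the more general statement of \cite{KT17}. Let the walk jump from $x$ to $x+k$ at rate $p_k(\tau_x\omega)$, where $p_k:\Omega\to[0,s^*]$ and $\sum_kp_k=\sum_kp_{-k}\circ\tau_k$. Put $s_k:=(p_k+p_{-k}\circ\tau_k)/2$ and $v_k:=p_k-s_k$. Then $s_{-k}\circ\tau_k=s_k$, $|v_k|\le s_k$, and $v$ satisfies \eqref{flow}. Define $\varphi$ and $\wt C$ from $v$ as before.

\begin{theorem}\label{thm:general}
Assume \eqref{H-1}, and that $s_k\ge s_*>0$ for all $k\in\cE$. Then the conclusions of Theorem \ref{thm:main} hold, with \eqref{bounds} replaced by
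\[
2s_*I\le\sigma^2\le2s^*I+(2s_*)^{-1}\wt C .
\]
\end{theorem}

\begin{proof}
Replace $1+\theta v_k$ by $s_k+\theta v_k$ throughout, and give $\cK$ the equivalent norm $\norm\Psi_s^2:=\frac12\sum_k\int s_k\Psi_k^2\,\dd\pi$. Shift invariance gives $\sprod{\Lambda_0\Psi}f=-\sprod\Psi{\nabla f}_s$, so $-\sprod f{L_\theta f}=\norm{\nabla f}_s^2$. Inequality \eqref{dual} does not involve $s$ and remains true. The local drift is now $b:=\Lambda_1\iota=\Lambda_0\iota+\varphi$, and
\[
\sprod{a\cdot b}u=-\sprod{a\cdot\iota}{\nabla u}_s+\sprod{a\cdot\varphi}u
\le\big(\norm{a\cdot\iota}_s+s_*^{-1/2}c_a\big)\norm{\nabla u}_s .
\]
So the proof of Lemma \ref{lem:corrector} yields $\chi^\theta$, with components in $\cK_0$, such that $\Lambda_\theta\chi^\theta=-b$.

In Lemma \ref{lem:reversal} the density acquires the factor $\exp\int_0^t\big(2d-\sum_ks_k(\eta(r))\big)\dd r$, which does not involve $v$ and is unchanged by reversal. Lemma \ref{lem:mart} holds with $\Sigma_\Psi=\sum_k\int s_k\Psi_k\Psi_k\tr\,\dd\pi$. Lemma \ref{lem:ui} (with $b$ in place of $\varphi$), Proposition \ref{prop:box} and the proofs of \eqref{approx} and \eqref{clt} need no further change.

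It remains to bound $a\cdot\sigma^2a=2\norm{a\cdot\iota+a\cdot\chi}_s^2$. It is at least $2s_*\norm{a\cdot\iota+a\cdot\chi}_\cK^2\ge2s_*|a|^2$. For the upper bound, the equality in \eqref{apriori} now gives $\norm{\nabla u}_s^2+\sprod{a\cdot\iota}{\nabla u}_s\le\sprod{a\cdot\varphi}u$, where $u=a\cdot u_\lambda$. Hence
\[
\norm{a\cdot\iota+\nabla u}_s^2
\le\norm{a\cdot\iota}_s^2+2\sprod{a\cdot\varphi}u-\norm{\nabla u}_s^2
\le s^*|a|^2+c_a^2/s_* ,
\]
and this bound passes to the weak limit.
\end{proof}

\end{document}
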